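\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}

\title[Approximation of $\delta$-shells: the sharp regularity threshold]{Approximation of $\delta$-shell interactions for the two-dimensional Dirac operator: the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional Dirac operator with electrostatic, Lorentz scalar and magnetic potentials squeezed onto a closed curve. We prove that it converges in the strong resolvent sense to a $\delta$-shell operator, for all curves of class $C^{1,\omega}$ and all non-critical coefficients of class $C^\omega$, if and only if $\omega(t)=o(\sqrt t)$. At the H\"older exponent $1/2$ there may be no limit at all. For non-negative profiles this happens only at supercritical couplings, where divergence is generic among continuous coefficients. At subcritical couplings we prove norm resolvent convergence for $C^1$ curves and continuous coefficients. If the Lorentz scalar term dominates the electrostatic one, Lipschitz curves are allowed.
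\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation of the two-dimensional Dirac operator with a $\delta$-shell interaction by Dirac operators with bounded potentials. The question we answer is how regular the shell and the coefficients must be for the approximation to hold.

Let $m\in\R$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, write $\sigma\cdot\nu=\sigma_1\nu_1+\sigma_2\nu_2$, and set
\[
D=-i\sigma\cdot\nabla+m\sigma_3 .
\]
The free Dirac operator $\D_0$ is the self-adjoint realization of $D$ on $H^1(\R^2;\C^2)$. We add to it a potential of width $\e$ and height $1/\e$ which converges, as a distribution, to $(\eta+\tau\sigma_3+\lambda\,\sigma\cdot\mathbf t)\delta_\Sigma$. Here $\Sigma$ is a closed curve with unit tangent $\mathbf t$, and the real functions $\eta,\tau,\lambda$ are the electrostatic, Lorentz scalar and magnetic coefficients.

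In one dimension the limit is a point interaction with renormalized coupling constants \cite{Hughes,Seba,Tusek}. Mas and Pizzichillo \cite{MP} found the same effect for small potentials in three dimensions. Cassano, Lotoreichik, Mas and Tu\v sek \cite[Theorem 2.5]{CLMT} proved strong resolvent convergence in the plane without any smallness assumption. They require $\Sigma,\eta,\tau,\lambda$ to be $C^\infty$, the limit to be non-critical, and $d=\eta^2-\tau^2-\lambda^2$ to satisfy some further conditions. Related results for a line and for surfaces are in \cite{BHT,Zreik}.

Behrndt, Holzmann and Stelzer-Landauer obtained norm resolvent convergence on $C^2$ curves and surfaces. They treat small Lipschitz coefficients in \cite{BHS1}, and $C^1$ coefficients with $\lambda=0$ and $d<\pi^2/4$ in \cite{BHS2}. They also show in \cite{BHS2} that the bound $\pi^2/4$ is sharp for norm convergence. Confining limits are studied in \cite{SL}. The shell operators themselves are available on much rougher curves \cite{BHSS,BPZ}. To our knowledge, however, the convergence of these squeezed potentials was not known below $C^2$ curves and Lipschitz coefficients, and no example was known in which strong resolvent convergence fails.

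We prove that the theorem of \cite{CLMT} holds as soon as the normal vector and the coefficients have a modulus of continuity $o(\sqrt t)$, and that it is false for every other modulus. The exponent $1/2$ has a simple origin. A strong potential guides waves along $\Sigma$, with bounded energy and wavelength of order $\e$. An oscillation of the data with this wavelength and amplitude $\delta$ couples the guided waves to ordinary ones with strength $\delta/\sqrt\e$. If $\delta\sim\sqrt\e$, a fixed part of the mass is captured near $\Sigma$. When there are no guided waves, we show that continuity of the data is enough, even for norm convergence.

The exponential corrector in Section \ref{sec:strong} comes from \cite{Hughes,CLMT}; we adapt it to rough data. The reduction of self-adjointness to a Fredholm problem follows \cite{AMV,BHSS,BPZ}. The reduction of norm convergence to a local problem on a graph is also used in \cite{BHS2}. The counterexamples combine a WKB construction with a gliding hump argument.

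\subsection*{Organization of the paper}
The results are stated in Section \ref{sec:main}, and Section \ref{sec:prelim} collects the tools. The shell operator is studied in Section \ref{sec:sa}. Strong convergence, norm convergence and divergence are proved in Sections \ref{sec:strong}, \ref{sec:sub} and \ref{sec:super}, respectively. Section \ref{sec:final} lists what remains open.

\section{Main results}\label{sec:main}

\subsection{The operators}
Throughout, $\Omega_+$ is a bounded Lipschitz domain whose boundary $\Sigma$ is a Jordan curve, and $\Omega_-=\R^2\setminus\overline{\Omega_+}$. The outer unit normal is $\mathbf n$, and $\mathbf t=\mathbf n^\perp$, where $\nu^\perp=(-\nu_2,\nu_1)$. Let $\rho$ be the signed distance to $\Sigma$, negative in $\Omega_+$, and put $\Sigma_\e=\{|\rho|<\e\}$. Almost every $x$ has a unique nearest point $x_\Sigma\in\Sigma$, and $|\nabla\rho(x)|=1$. If $\Sigma$ is $C^1$, then $\nabla\rho(x)=\mathbf n(x_\Sigma)$.

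For $b=(\eta,\tau,\lambda)\in\R^3$ and $\nu\in\R^2$ set
\[
B(b,\nu)=\eta+\tau\sigma_3+\lambda\,\sigma\cdot\nu^\perp,\qquad
A(b,\nu)=i\eta\,\sigma\cdot\nu+\tau\,\sigma\cdot\nu^\perp-\lambda\sigma_3 .
\]
If $|\nu|=1$, then $A=i(\sigma\cdot\nu)B$ and $A^2=-d$, where $d=\eta^2-\tau^2-\lambda^2$.

Fix a real $h\in L^\infty(\R)$ supported in $[-1,1]$ with $\int h=1$, and put $h_\e=\e^{-1}h(\cdot/\e)$. For $b\in C(\Sigma;\R^3)$ define
\[
V_\e(x)=h_\e(\rho(x))\,B\big(b(x_\Sigma),\nabla\rho(x)\big),\qquad \E_\e=\D_0+V_\e .
\]
The operators $\E_\e$ are self-adjoint on $H^1(\R^2;\C^2)$. For smooth data they are the operators of \cite{CLMT}.

Let $\HH$ be the space of $u\in L^2(\R^2;\C^2)$ such that $u|_{\Omega_\pm}\in H^{1/2}(\Omega_\pm)$ and $D(u|_{\Omega_\pm})\in L^2(\Omega_\pm)$. For $u\in\HH$, $Du$ is always computed off $\Sigma$. Such a function has traces $u_\pm\in L^2(\Sigma;\C^2)$ from $\Omega_\pm$. The shell operator is
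\[
\D_bu=Du,\qquad \dom\D_b=\{u\in\HH: u_+=Ru_-\},\qquad R=e^{A(b,\mathbf n)} .
\]
Since $R=\cos\sqrt d+\frac{\sin\sqrt d}{\sqrt d}A$, the diagonal entries of $R$ are $R_{11}=r_-$ and $R_{22}=r_+$, where
\[
r_\pm(b)=\cos\sqrt d\pm\lambda\frac{\sin\sqrt d}{\sqrt d}\in\R .
\]
We call $b$ \emph{non-critical} if $r_+r_-\ne0$ everywhere on $\Sigma$.

\begin{proposition}\label{prop:sa}
If $\Sigma$ is $C^1$ and $b$ is continuous and non-critical, then $\D_b$ is self-adjoint.
\end{proposition}

For constant coefficients this is essentially contained in \cite{BHSS}. Where $\cos(\sqrt d/2)\neq0$, the condition $u_+=Ru_-$ is the $\delta$-shell condition with the renormalized coefficients
\[
(\hat\eta,\hat\tau,\hat\lambda)=\frac{\tan(\sqrt d/2)}{\sqrt d/2}\,(\eta,\tau,\lambda);
\]
see \cite[Lemmas 5.1 and A.1]{CLMT}. With $\hat d=\hat\eta^2-\hat\tau^2-\hat\lambda^2$ one has $(\hat d/4-1)^2-\hat\lambda^2=(1+\hat d/4)^2r_+r_-$, so our non-criticality condition is the one used there. Under the hypotheses of \cite[Theorem 2.5]{CLMT}, the limit operator of that theorem is a self-adjoint restriction of $\D_b$, and hence equals $\D_b$.

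\subsection{The regularity threshold}
A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We write $g\in C^\omega$ if $|g(x)-g(y)|\le C\omega(|x-y|)$. We say that $\Sigma$ is $C^{1,\omega}$ if it is $C^1$ and $\mathbf n\in C^\omega$.

We say that $\E_\e$ \emph{diverges} if $(\E_\e-i)^{-1}f$ has no limit in $L^2$ as $\e\to0$, for some $f\in C_c^\infty(\R^2;\C^2)$. In that case $\E_\e$ has no strong resolvent limit of any kind.

\begin{theorem}\label{thm:main}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] Suppose that $\omega(t)=o(\sqrt t)$ as $t\to0$. If $\Sigma$ is $C^{1,\omega}$ and $b\in C^\omega$ is non-critical, then $\E_\e\to\D_b$ in the strong resolvent sense.
\item[(ii)] Suppose instead that
\begin{equation}\label{rough}
\limsup_{t\to0}\omega(t)/\sqrt t>0 .
\end{equation}
Then on every smooth curve there is a non-critical $b=(\eta,0,0)\in C^\omega$ for which $\E_\e$ diverges. If $h\in C^2(\R)$, there are also a $C^{1,\omega}$ curve and a constant non-critical $b=(\eta,0,0)$ for which $\E_\e$ diverges.
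\end{enumerate}
\end{theorem}

In particular, the approximation holds for $C^{1,\alpha}$ curves and $C^\alpha$ coefficients exactly when $\alpha>1/2$. Part (i) contains \cite[Theorem 2.5]{CLMT} and removes its conditions on $d$.

\subsection{Subcritical and supercritical couplings}
For $h\ge0$ we can say which couplings are affected by the threshold. Call $b\in\R^3$ \emph{subcritical} if $d<\pi^2/4$ and $r_\pm>0$. Call it \emph{supercritical} if it is non-critical and not subcritical. For $\lambda=0$, subcritical means $\eta^2-\tau^2<\pi^2/4$. By Lemma \ref{lem:modes}, a continuous non-critical $b$ is either subcritical on all of $\Sigma$ or supercritical on all of $\Sigma$.

\begin{theorem}\label{thm:sub}
Let $h\ge0$ and let $b$ be continuous. Assume one of the following:
\begin{enumerate}
\item[(i)] $\Sigma$ is Lipschitz and $|\eta|<|\tau|$ on $\Sigma$, with $\lambda$ arbitrary;
\item[(ii)] $\Sigma$ is $C^1$ and $b$ is subcritical.
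\end{enumerate}
Then $\D_b$ is self-adjoint and $\E_\e\to\D_b$ in the norm resolvent sense.
\end{theorem}

For closed planar curves this extends the convergence statement of \cite[Theorem 2.1]{BHS2}, although without the rate obtained there.

\begin{theorem}\label{thm:super}
Let $h\ge0$ and let $\omega$ be a modulus satisfying \eqref{rough}.
\begin{enumerate}
\item[(i)] Let $\Sigma$ be smooth, and let $\mathcal S\subset C(\Sigma;\R^3)$ be the open set of supercritical coefficients. The set of $b\in\mathcal S$ for which $\E_\e$ diverges is residual in $\mathcal S$, and its intersection with $C^\omega$ is dense in $\mathcal S$.
\item[(ii)] Let $h\in C^2(\R)$. For all but countably many constants $\eta$ with $|\eta|>\pi/2$, every smooth curve is a $C^1$ limit of $C^{1,\omega}$ curves on which $\E_\e$ diverges for $b=(\eta,0,0)$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

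Scalar products are linear in the first argument, and $\|\cdot\|$ is the $L^2(\R^2)$ norm.

\subsection{Neighborhoods of $\Sigma$}
Let $\mu_\e$ be the measure $(2\e)^{-1}1_{\Sigma_\e}dx$.

\begin{lemma}\label{lem:mu}
As $\e\to0$, $\mu_\e$ converges weakly to the arc length $ds$ on $\Sigma$. For every smooth vector field $\tilde{\mathbf n}$ with $|\tilde{\mathbf n}|\le1$,
\begin{equation}\label{normal}
\limsup_{\e\to0}\int|\nabla\rho-\tilde{\mathbf n}|^2d\mu_\e\le2\|\mathbf n-\tilde{\mathbf n}\|_{L^1(\Sigma)} .
\end{equation}
Moreover, $\|u\|_{L^2(\mu_\e)}\le C\|u\|_{H^{3/4}(\R^2)}$ for all small $\e$.
\end{lemma}

\begin{proof}
The Minkowski content of a rectifiable curve is its length \cite[3.2.39]{Federer}, so $\mu_\e(\R^2)\to|\Sigma|$. The measure $\nabla\rho\,d\mu_\e$ is the gradient of a function of $\rho$ which converges boundedly to $-1_{\Omega_+}$ off $\Sigma$. Hence
\[
\int X\cdot\nabla\rho\,d\mu_\e\to\int_\Sigma X\cdot\mathbf n\,ds
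\]
for smooth $X$. Every weak limit of $\mu_\e$ therefore dominates $ds$ and has the same mass, so it equals $ds$. Estimate \eqref{normal} follows from $|\nabla\rho-\tilde{\mathbf n}|^2\le2(1-\tilde{\mathbf n}\cdot\nabla\rho)$.

Locally, $\Sigma_\e$ is covered by the translates of a Lipschitz graph by at most $C\e$ in a transversal direction. The trace theorem on these translates gives the last claim.
\end{proof}

Put $H(y)=\int_y^\infty h$ and $A_*(x)=A(b(x_\Sigma),\nabla\rho(x))$. Let $\tilde A$ be a smooth matrix function, $g$ a smooth vector function, and $v=e^{H(\rho/\e)\tilde A}g$. Then $v$ is locally Lipschitz. The chain rule and the identity $B(b,\nu)=-i(\sigma\cdot\nu)A(b,\nu)$ for $|\nu|=1$ give
\begin{equation}\label{key}
(D+V_\e)v=ih_\e(\rho)(\sigma\cdot\nabla\rho)(\tilde A-A_*)v+\big[D(e^{t\tilde A}g)\big]_{t=H(\rho/\e)} .
\end{equation}

\subsection{Traces and integral operators}
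We use the following facts for Lipschitz curves from \cite[Section 4]{BHSS}; see also \cite[Sections 1 and 2]{BPZ}. For $u,v\in\HH$,
\begin{equation}\label{green}
\langle Du,v\rangle-\langle u,Dv\rangle=-i\int_\Sigma\big(\langle(\sigma\cdot\mathbf n)u_+,v_+\rangle-\langle(\sigma\cdot\mathbf n)u_-,v_-\rangle\big)ds .
\end{equation}
Since $R^*(\sigma\cdot\mathbf n)R=\sigma\cdot\mathbf n$, the operator $\D_b$ is symmetric.

For $z=\pm i$, the resolvent $(\D_0-z)^{-1}$ is convolution with $G+G_z^0$, where
\[
G(x)=\frac{i\,\sigma\cdot x}{2\pi|x|^2},\qquad |G^0_z(x)|\le C(1+|\log|x||),\qquad|\nabla G_z^0(x)|\le \frac C{|x|}
\]
on bounded sets. The potential $\Phi_z\psi=(\D_0-z)^{-1}(\psi\delta_\Sigma)$ maps $L^2(\Sigma;\C^2)$ into $\HH$, and $(D-z)\Phi_z\psi=0$ off $\Sigma$.

Set $\Psi_z\psi=\Phi_z(i(\sigma\cdot\mathbf n)\psi)$ and identify $\R^2$ with $\C$. The contribution of $G$ to $\Psi_z\psi$ consists of the Cauchy integral of $\psi_1$ and the conjugate of the Cauchy integral of $\overline{\psi_2}$. The jump relations read
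\begin{equation}\label{jump}
(\Psi_z\psi)_+=P_z\psi,\qquad(\Psi_z\psi)_-=(P_z-I)\psi,\qquad P_z=\diag(\Pi,\overline\Pi)+N_z .
\end{equation}
Here $N_z$ has kernel $iG_z^0(x-y)\,\sigma\cdot\mathbf n(y)$, and
\[
\Pi\psi(x)=\frac{\psi(x)}2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\Sigma\frac{\psi(y)\,dy}{y-x},\qquad\overline\Pi\psi=\overline{\Pi\overline\psi}.
\]
The operator $\Pi$ is a bounded projection in $L^2(\Sigma)$ \cite{CMM}. We have $\Pi+\overline\Pi=I+K$, where $K$ has kernel
\[
K(x,y)=\frac{(y-x)\cdot\mathbf n(y)}{\pi|x-y|^2},
\]
and $K1=1$. If $\Sigma$ is $C^1$, then $K$ is compact in $L^2(\Sigma)$ \cite{FJR}. On such a curve, for $0<\alpha<1$, the Cauchy integral is bounded from $C^\alpha(\Sigma)$ to $C^\alpha(\overline{\Omega_\pm})$, and $\Pi$ is bounded in $C^\alpha(\Sigma)$. This is the Plemelj--Privalov theorem \cite[Chapter 2]{Mus}.

Let $c^{1/2}(\Sigma)$ be the algebra of functions with modulus of continuity $o(\sqrt t)$. It is the closure of the Lipschitz functions in $C^{1/2}(\Sigma)$, and it contains $C^{3/4}(\Sigma)$ compactly. Call $u\in\HH$ \emph{regular} if $u|_{\Omega_+}$ and $u|_{\Omega_-}$ have modulus of continuity $o(\sqrt t)$ on bounded sets. By density, on a $C^1$ curve $\Pi$ is bounded in $c^{1/2}(\Sigma)$, and $\Psi_z\psi$ is regular for $\psi\in c^{1/2}$.

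\subsection{The transverse operator}
For $k\in\R$ and $b\in\R^3$ consider the real self-adjoint operator
\[
L(k,b)=i\sigma_2\partial_y+k\sigma_1+h(y)(\eta+\tau\sigma_3+\lambda\sigma_1)
\]
on $H^1(\R;\C^2)$. Its spectrum in $(-|k|,|k|)$ consists of simple isolated eigenvalues. With $b^\flat=(\eta,-\tau,-\lambda)$ we have
\begin{equation}\label{mirror}
\sigma_2L(k,b)\sigma_2=L(-k,b^\flat),\qquad r_+(b^\flat)=r_-(b).
\end{equation}
The equation $L(k,b)u=0$ reads
\begin{equation}\label{ode}
u'=k\sigma_3u+h\begin{pmatrix}\lambda&\eta-\tau\\-\eta-\tau&-\lambda\end{pmatrix}u .
\end{equation}
Write the solution with $u(-1)=e_1=(1,0)$ as $|u|(\cos\theta,-\sin\theta)$. Then
\begin{equation}\label{prufer}
\theta'=h(\eta+\tau\cos2\theta-\lambda\sin2\theta)-k\sin2\theta,\qquad\theta(-1)=0 .
\end{equation}
The function $\vartheta(k,b)=\theta(1)$ is real analytic on $\R^4$. By \eqref{prufer}, $\vartheta(k,b)\to0$ as $k\to+\infty$. For $k>0$, a square integrable solution is proportional to $e_1$ on $y\le-1$ and to $e_2$ on $y\ge1$. So $L(k,b)$ has a zero mode if and only if $\cos\vartheta(k,b)=0$.

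\begin{lemma}\label{lem:modes}
Let $h\ge0$. The subcritical set is open in $\R^3$, and $r_+r_-=0$ on its boundary. If $b$ is subcritical, then $|\vartheta(k,b)|$ and $|\vartheta(k,b^\flat)|$ are less than $\pi/2$ for all $k\ge0$. If $b$ is supercritical, then $L(k,b)$ has a zero mode for some $k\ne0$.
\end{lemma}

\begin{proof}
Let $k=0$ and $t=\int_{-1}^yh$. The first component of $u$ is $r_+(tb)$. The angle $\theta$ solves an autonomous equation in $t$, so it is monotone. Thus $|\vartheta(0,b)|<\pi/2$ if and only if $r_+(tb)>0$ for $0\le t\le1$. For $d<\pi^2/4$ the function $\tan(t\sqrt d)/\sqrt d$ is increasing on $[0,1]$. Hence $b$ is subcritical if and only if $|\vartheta(0,b)|$ and $|\vartheta(0,b^\flat)|$ are both less than $\pi/2$. This proves the first claim.

Let $b$ be subcritical and $k\geq0$. If $\eta+\tau\ge0$, then $\theta\ge0$. While $\theta\le\pi/2$, the last term of \eqref{prufer} is non-positive. By comparison with $k=0$ we get $0\le\vartheta(k,b)\le\vartheta(0,b)<\pi/2$. The case $\eta+\tau\le0$ is symmetric, and the same argument applies to $b^\flat$.

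If $b$ is supercritical, then $|\vartheta(0,b)|>\pi/2$ or $|\vartheta(0,b^\flat)|>\pi/2$. The last claim follows from the limit $k\to+\infty$, the intermediate value theorem and \eqref{mirror}.
\end{proof}

\begin{definition}\label{def:res}
Let $q\in L^\infty(\R;\R)$ be supported in $[-1,1]$. We call $b\in\R^3$ \emph{resonant for $q$} if there is $k\ne0$ such that:
\begin{enumerate}
\item[(a)] $L(k,b)$ has a real zero mode $u$ with $\langle\sigma_1u,u\rangle\ne0$;
\item[(b)] $L(2k,b)$ is invertible;
\item[(c)] $\int q\,u\cdot\xi\,dy\ne0$ for some solution $\xi$ of $L(0,b)\xi=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:res}
\textup{(i)} Let $h\ge0$ and fix $\tau,\lambda$. Apart from countably many values of $\eta$, every supercritical $b=(\eta,\tau,\lambda)$ is resonant for $h$. If $h\in C^2$ and $\tau=\lambda=0$, the same holds with $-\eta h'$ in place of $h$.

\textup{(ii)} For arbitrary $h$ there is a non-critical $b=(\eta,0,0)$ which is resonant for $h$, and also for $-\eta h'$ if $h\in C^2$.
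\end{lemma}

\begin{proof}
(i) By \eqref{prufer}, $\partial_\eta\vartheta>0$ and $|\vartheta-\eta|\le|\tau|+|\lambda|+2|k|$. So for each $j\in\mathbb Z$ the equation $\vartheta=\pi/2+j\pi$ defines an analytic function $\eta=\eta_j(k)$ on $\R$. This function is not constant, because $\vartheta\to0$ as $k\to+\infty$.

Along this branch let $u$ solve \eqref{ode} with $u(-1)=e_1$. For $k>0$, differentiate $L(k,b)u=0$ in $k$ and pair with $u$. This gives
\begin{equation}\label{FH}
\langle\sigma_1u,u\rangle=-\eta_j'(k)\int h|u|^2dy .
\end{equation}
So (a) holds outside a discrete set of $k$.

Let $\xi$ solve $L(0,b)\xi=0$ with $\xi(-1)=e_1$. The function $k\mapsto\int h\,u\cdot\xi$ is analytic on $\R$, and at $k=0$ it equals $\int h|u|^2>0$. So (c) holds for $q=h$ outside a discrete set of $k$.

If $\tau=\lambda=0$ and $h\in C^2$, take $\xi(-1)=e_2$ instead. By \eqref{ode}, $(u\cdot\xi)'=k\,\sigma_3u\cdot\xi$, and so
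\[
-\int\eta h'\,u\cdot\xi\,dy=k\eta\int h\,\sigma_3u\cdot\xi\,dy .
\]
At $k=0$ we have $\eta=\pi/2+j\pi$, $u=(\cos\eta t,-\sin\eta t)$ and $\xi=(\sin\eta t,\cos\eta t)$, where $t=\int_{-1}^yh$. The last integral then equals $\int_0^1\sin(2\eta t)dt=1/\eta\ne0$. So (c) holds for $q=-\eta h'$ outside a discrete set of $k$.

Discard the countably many values $\eta_j(k)$ at the exceptional $k$, and do the same for $b^\flat$. Let $b$ be supercritical. By Lemma \ref{lem:modes} and \eqref{mirror} we may assume that $L(k,b)$ has a zero mode for some $k>0$. The largest such $k$ satisfies (a), (b) and (c).

(ii) For $\tau=\lambda=0$ we have $\vartheta(0,b)=\eta$. So near $(k,\eta)=(0,\pi/2)$ the zeros of $\cos\vartheta$ form an analytic graph $\eta=\eta_0(k)$. The function $\eta_0$ is not constant, since otherwise $\vartheta(k,b)=\pi/2$ for $\eta=\pi/2$ and all $k$. Thus $\eta_0'(k)\ne0$ for small $k>0$.

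At $k=0$ we have $\int h|u|^2=1$, and the integral computed above is again $1/\eta$. Hence \eqref{FH} gives (a), and (c) holds, for small $k>0$. Finally, $\eta_0(2k)\ne\eta_0(k)\ne\pi/2$ gives (b) and non-criticality.
\end{proof}

\section{Self-adjointness in the non-critical case}\label{sec:sa}

Put $\Theta_z=P_z+R(I-P_z)$. By \eqref{jump}, $u=\Psi_z\psi$ satisfies
\[
u_+-u_-=\psi,\qquad u_+-Ru_-=\Theta_z\psi .
\]

\begin{lemma}\label{lem:theta}
Let $\Sigma$ be $C^1$, let $b$ be continuous and non-critical, and let $z=\pm i$. Then $\Theta_z$ is invertible in $L^2(\Sigma;\C^2)$. If $\mathbf n,b\in c^{1/2}$, it is also invertible in $c^{1/2}(\Sigma;\C^2)$.
\end{lemma}

\begin{proof}
Let $(\mathcal X,\mathcal A)$ be $(L^2,C^0)$ in the first case and $(c^{1/2},c^{1/2})$ in the second. We first show that $N_z$, $K$ and the commutators $[\Pi,a]$, $a\in\mathcal A$, are compact in $\mathcal X$.

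For Lipschitz $a$, the kernels of $N_z$ and $[\Pi,a]$ are $O(1+|\log|x-y||)$. They change by $O(|x-x'|/|x-y|)$ when $x$ is replaced by $x'$ with $|x-x'|\le|x-y|/2$. These operators are therefore Hilbert--Schmidt and map $L^\infty$ boundedly into $C^{3/4}$. A general $a$ is a limit in $\mathcal A$ of Lipschitz functions.

It remains to treat $K$ in the second case. There $|K(x,y)|\le C|x-y|^{-1/2}$, and
\[
|K(x,y)-K(x',y)|\le C|x-x'||x-y|^{-3/2}\quad\text{if }|x-x'|\le|x-y|/2 .
\]
Since $K1=1$,
\[
K\psi(x)-K\psi(x')=\int_\Sigma\big(K(x,y)-K(x',y)\big)\big(\psi(y)-\psi(x)\big)ds(y).
\]
Splitting the integral at $|x-y|=2|x-x'|$ shows that $K$ is bounded from $C^{1/4}$ to $C^{3/4}$. So $K$ is compact in $c^{1/2}$.

Let $E_1=\diag(1,0)$ and $E_2=\diag(0,1)$. Modulo compact operators, $P_z$ equals $E_1\Pi+E_2(I-\Pi)$. Hence, for $\zeta\in\C$, the operator $(1-\zeta)I+\zeta\Theta_z$ equals $X\Pi+Y(I-\Pi)$ modulo compact operators, where
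\[
X=(1-\zeta)I+\zeta(E_1+RE_2),\qquad Y=(1-\zeta)I+\zeta(E_2+RE_1).
\]
We have $\det X=1+\zeta(r_+-1)$ and $\det Y=1+\zeta(r_--1)$. The functions $r_\pm$ are real and nowhere zero. So these determinants do not vanish if $\zeta\notin\R$ or $\zeta\in\{0,1\}$. For such $\zeta$, the operator $X^{-1}\Pi+Y^{-1}(I-\Pi)$ is a two-sided inverse modulo compact operators. Joining $0$ to $1$ through the upper half-plane, we see that $\Theta_z$ is Fredholm of index zero in $\mathcal X$.

If $\Theta_z\psi=0$, then $\Psi_z\psi\in\ker(\D_b-z)$. This kernel is trivial because $\D_b$ is symmetric. Hence $\psi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sa}]
Let $z=\pm i$, $f\in L^2$ and $v=(\D_0-z)^{-1}f$. The function
\begin{equation}\label{krein}
u=v+\Psi_z\Theta_z^{-1}(R-I)v|_\Sigma
\end{equation}
belongs to $\dom\D_b$ and solves $(\D_b-z)u=f$. So the symmetric operator $\D_b$ is self-adjoint.
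\end{proof}

\section{Approximation in the strong resolvent sense}\label{sec:strong}

\begin{lemma}\label{lem:corr}
Let $\Sigma$ be $C^1$, let $\mathbf n,b\in c^{1/2}$, and let $u\in\dom\D_b$ be regular. There are $u^\e\in H^1(\R^2;\C^2)$ such that $u^\e\to u$ and $\E_\e u^\e\to\D_bu$ in $L^2$. Moreover,
\begin{equation}\label{layer}
\limsup_{\e\to0}\|u^\e\|_{L^2(\mu_\e)}\le C\|u_-\|_{L^2(\Sigma)},
\end{equation}
where $C$ depends only on $h$ and $\|b\|_\infty$.
\end{lemma}

\begin{proof}
Let $A_\e$ and $g_\e$ be the convolutions of $A_*$ and of $x\mapsto u_-(x_\Sigma)$ with a standard mollifier supported in a disc of radius $\e$. If $x\in\Sigma_{2\e}$ and $|x-x'|\le\e$, then $|x_\Sigma-x'_\Sigma|\le6\e$. Therefore, uniformly on $\Sigma_{2\e}$,
\begin{equation}\label{moll}
|A_\e-A_*|+|g_\e-u_-(x_\Sigma)|+\e|\nabla A_\e|+\e|\nabla g_\e|=o(\sqrt\e).
\end{equation}

Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
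\[
\chi_\e=\chi(\rho/\e),\qquad v_\e=e^{H(\rho/\e)A_\e}g_\e,\qquad u^\e=\chi_\e v_\e+(1-\chi_\e)u .
\]
The first term of $u^\e$ is Lipschitz. The second vanishes near $\Sigma$ and is mapped by $D$ into $L^2$. So $u^\e\in H^1$. The convergence $u^\e\to u$ is clear, and \eqref{layer} follows from \eqref{moll} and Lemma \ref{lem:mu}.

Since $V_\e(1-\chi_\e)=0$, we have
\[
\E_\e u^\e-\D_bu=\chi_\e(D+V_\e)v_\e-i(\sigma\cdot\nabla\chi_\e)(v_\e-u)-\chi_\e Du .
\]
By \eqref{key} and \eqref{moll}, the first term is uniformly $o(\e^{-1/2})$.

On the support of $\nabla\chi_\e$ we have $v_\e=g_\e$ in $\Omega_-$ and $v_\e=e^{A_\e}g_\e$ in $\Omega_+$. Up to $o(\sqrt\e)$ these values are $u_-(x_\Sigma)$ and $(Ru_-)(x_\Sigma)=u_+(x_\Sigma)$. Since $u$ is regular, the second term is also uniformly $o(\e^{-1/2})$.

Both terms are supported in a set of area $O(\e)$, so they tend to zero in $L^2$. The third term tends to zero as well.
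\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $z=\pm i$ and $f\in C_c^\infty$. By \eqref{krein} and Lemma \ref{lem:theta}, $u=(\D_b-z)^{-1}f$ is regular. With $u^\e$ from Lemma \ref{lem:corr},
\[
\|(\E_\e-z)^{-1}f-u\|\le\|f-(\E_\e-z)u^\e\|+\|u^\e-u\|\to0 .
\]
Such $f$ are dense, and the resolvents have norm at most $1$.
\end{proof}

\section{The subcritical case}\label{sec:sub}

In this section $h\ge0$. We reduce Theorem \ref{thm:sub} to the estimate
\begin{equation}\label{apriori}
\int h_\e(\rho)|u|^2dx\le C\big(\|\E_\e u\|^2+\|u\|^2\big),\qquad u\in H^1(\R^2;\C^2).
\end{equation}

\begin{proposition}\label{prop:norm}
Let $\Sigma$ be Lipschitz and $b$ continuous. If \eqref{apriori} holds uniformly for small $\e$, then $\D_b$ is self-adjoint and $\E_\e\to\D_b$ in the norm resolvent sense.
\end{proposition}

\begin{proof}
Fix $z=\pm i$ and put $\mathcal R_\e=(\E_\e-z)^{-1}$ and $\mathcal R_0=(\D_0-z)^{-1}$. By \eqref{apriori},
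\begin{equation}\label{dual}
|\langle V_\e\mathcal R_\e f,g\rangle|\le C\|f\|\,\|g\|_{L^2(\mu_\e)} .
\end{equation}
By Lemma \ref{lem:mu}, the functions $V_\e\mathcal R_\e f$ with $\|f\|\le1$ are bounded in $H^{-3/4}$. Their supports lie in a fixed disc, so they form a relatively compact set in $H^{-1}$. Hence the functions $(\mathcal R_\e-\mathcal R_0)f=-\mathcal R_0V_\e\mathcal R_\e f$ form a relatively compact set $\mathcal K\subset L^2$.

Let $\e_j\to0$ and $f_j\rightharpoonup f$ in $L^2$, and put $u_j=\mathcal R_{\e_j}f_j$. Along a subsequence, $V_{\e_j}u_j$ converges in $H^{-1}$. By \eqref{dual} and Lemma \ref{lem:mu}, the limit is $\psi\delta_\Sigma$ with $\psi\in L^2(\Sigma;\C^2)$. Therefore
\begin{equation}\label{limit}
(\mathcal R_{\e_j}-\mathcal R_0)f_j\to-\Phi_z\psi\ \text{ in }L^2,\qquad u_j\rightharpoonup u:=\mathcal R_0f-\Phi_z\psi\in\HH ,
\end{equation}
and $(D-z)u=f$ off $\Sigma$.

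We claim that $u_+=Ru_-$. Let $g\in C_c^\infty(\R^2;\C^2)$, and let $\tilde A=A(\tilde b,\tilde{\mathbf n})$ with $\tilde b,\tilde{\mathbf n}$ smooth, $|\tilde b|\le\|b\|_\infty+1$ and $|\tilde{\mathbf n}|\le1$. The functions $v_j=e^{H(\rho/\e_j)\tilde A}g$ converge in $L^2$ to the function $v$ equal to $e^{\tilde A}g$ in $\Omega_+$ and to $g$ in $\Omega_-$. The last term of \eqref{key} converges in $L^2$ to $Dv$. Passing to the limit in $\langle\E_{\e_j}u_j,v_j\rangle=\langle u_j,\E_{\e_j}v_j\rangle$ and using \eqref{apriori}, we obtain
\[
|\langle Du,v\rangle-\langle u,Dv\rangle|\le C\limsup_{\e\to0}\|\tilde A-A_*\|_{L^2(\mu_\e)},
\]
with $C$ independent of $\tilde b$ and $\tilde{\mathbf n}$.

Let $\tilde b\to b$ uniformly on $\Sigma$ and $\tilde{\mathbf n}\to\mathbf n$ in $L^2(\Sigma)$. The right-hand side tends to zero by \eqref{normal}, and $e^{\tilde A}\to R$ in $L^2(\Sigma)$. Now \eqref{green} gives $R^*(\sigma\cdot\mathbf n)u_+=(\sigma\cdot\mathbf n)u_-$, which is equivalent to the claim.

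Thus $\D_b\mp i$ are onto, $\D_b$ is self-adjoint, and $u=\mathcal Rf$ with $\mathcal R=(\D_b-z)^{-1}$. Taking $f_j=f$ in \eqref{limit} shows that $\mathcal R-\mathcal R_0$ maps the unit ball into $\overline{\mathcal K}$, so it is compact.

Finally, take any $\e_j\to0$ and any unit vectors $f_j$. Along a subsequence $f_j\rightharpoonup f$, and both $(\mathcal R_{\e_j}-\mathcal R_0)f_j$ and $(\mathcal R-\mathcal R_0)f_j$ converge in $L^2$ to $(\mathcal R-\mathcal R_0)f$. Hence $\mathcal R_\e\to\mathcal R$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub} (i)]
The matrix $\sigma_3$ anticommutes with $\sigma_1$ and $\sigma_2$. Hence
\[
\operatorname{Re}\langle\E_\e u,\sigma_3u\rangle=m\|u\|^2+\int h_\e(\rho)\big\langle(\tau+\eta\sigma_3)(x_\Sigma)u,u\big\rangle dx .
\]
Since $\tau$ has constant sign and $\min(|\tau|-|\eta|)>0$, this gives \eqref{apriori}.
\end{proof}

For part (ii) we need two facts on the strips $S_\e=\R\times(-\e,\e)$.

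\begin{lemma}\label{lem:strip}
\textup{(i)} The operator with kernel $\e^{-1}G(x-x')$ is bounded in $L^2(S_\e;\C^2)$. If $b\in\R^3$ is subcritical, then
\[
v\mapsto v+G*\big(h_\e(-x_2)(\eta+\tau\sigma_3+\lambda\sigma_1)v\big)
\]
is invertible there. The norms do not depend on $\e$.

\textup{(ii)} Let $F(x)=x+(0,g(x))$, where $g:\R^2\to\R$ has a sufficiently small Lipschitz constant $\delta$. The operator with kernel $\e^{-1}\big(G(F(x)-F(x'))-G(x-x')\big)$ has norm at most $C\delta$ in $L^2(S_\e;\C^2)$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
By scaling we may take $\e=1$.

(i) Put $y=-x_2$ and take the Fourier transform in $x_1$. Convolution with $G$ becomes the operator $G_k$ in $L^2(-1,1)$ with kernel
\[
\tfrac12\big(\sigma_1\operatorname{sgn}k-i\sigma_2\operatorname{sgn}(y-y')\big)e^{-|k||y-y'|} .
\]
For $k>0$ it is continuous in $k$ in the Hilbert--Schmidt norm. It has a limit $G_{0+}$ as $k\to0$, and it tends to zero as $k\to\infty$.

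Let $k>0$ or $k=0+$. An element of the kernel of $I+G_kh(\eta+\tau\sigma_3+\lambda\sigma_1)$ solves \eqref{ode} with $u(-1)\in\C e_1$ and $u(1)\in\C e_2$. It vanishes by Lemma \ref{lem:modes}. The Fredholm alternative and the compactness of $[0,\infty]$ give a uniform bound for the inverse. Negative $k$ are handled by \eqref{mirror}.

(ii) In complex notation it suffices to consider
\[
Q(x,x')=\frac1{x-x'+i(g(x)-g(x'))}-\frac1{x-x'} .
\]
We have $|Q(x,x')|\le C\delta/|x-x'|$. If $|x_1-x_1'|>4$, then also $|Q(x,x')-Q(x_1,x_1')|\le C\delta|x_1-x_1'|^{-2}$. By the Schur test, it remains to bound the operator in $L^2(\R)$ with kernel
\[
1_{|s-s'|>4}\,Q(s,s')=1_{|s-s'|>4}\sum_{l\ge1}(-i)^l\frac{(g(s)-g(s'))^l}{(s-s')^{l+1}} .
\]
The $l$-th term is a truncated Calder\'on commutator, whose norm is at most $(C\delta)^l$ \cite{Cal,CMM}. Summing over $l$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub} (ii)]
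The commutator of $\E_\e$ with a smooth cut-off is bounded uniformly in $\e$. By a partition of unity, it suffices to prove \eqref{apriori} for $u$ supported in a small disc $O$ centered at a given $x_0\in\Sigma$. After a rigid motion and conjugation by a constant diagonal unitary matrix, we may assume $x_0=0$ and $\mathbf n(x_0)=(0,-1)$.

Given $\delta>0$, choose $O$ so small that $|\nabla\rho-\mathbf n(x_0)|\le\delta$ and $|b(x_\Sigma)-b(x_0)|\le\delta$ almost everywhere in $O$. The map $x\mapsto(x_1,-\rho(x))$ then extends from $O$ to a bi-Lipschitz map of $\R^2$. Its inverse $F$ has the form in Lemma \ref{lem:strip} (ii), with constant $2\delta$ and Jacobian $1+O(\delta)$.

Since $G$ is a fundamental solution of $-i\sigma\cdot\nabla$,
\[
u+G*(V_\e u)=w,\qquad w=G*f,\qquad f=\E_\e u-m\sigma_3u .
\]
Compose this identity with $F$, change variables in the integral, and restrict to $S_\e$. On the support of $u\circ F$ we have $\rho\circ F=-x_2$. By Lemma \ref{lem:strip}, the left-hand side is the invertible operator of part (i) applied to $u\circ F$, up to an error of norm at most $C\delta\|u\circ F\|_{L^2(S_\e)}$. For small $\delta$ we conclude that
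\[
\|u\circ F\|_{L^2(S_\e)}\le C\|w\circ F\|_{L^2(S_\e)} .
\]

The function $f$ is supported in $O$. So the $H^1$ norm of $w$ on each bounded set is at most $C\|f\|$, and $|w(x)|\le C\|f\|/|x|$ for large $|x|$. The same holds for $w\circ F$. Its $L^2$ norm on each line $x_2=c$ with $|c|<1$ is therefore at most $C\|f\|$. Hence $\|w\circ F\|_{L^2(S_\e)}\le C\sqrt\e\|f\|$, and \eqref{apriori} follows.
\end{proof}

\section{Divergence}\label{sec:super}

\subsection{Capture of mass by one oscillation}
We describe curves by positively oriented regular parametrizations $\gamma:\R/\mathbb Z\to\R^2$, and regard $b$ as a function of the parameter. Fix smooth data $(\gamma_*,b_*)$ with $b_*$ non-critical. Suppose that $b_*(t_0)$ is resonant for $q$ at some parameter value $t_0$.

In Definition \ref{def:res}, the derivative of the zero eigenvalue with respect to $k$ is $\langle\sigma_1u,u\rangle/\langle u,u\rangle\neq0$. By the implicit function theorem, $k$ and the real zero mode $u$ extend smoothly to a compact neighborhood $\mathcal O\subset\R^3$ of $b_*(t_0)$, on which (a), (b) and (c) persist. We normalize $u$ so that $|\langle\sigma_1u,u\rangle|=1$.

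Choose a small open interval $I\ni t_0$ with $b_*(\overline I)\subset\operatorname{int}\mathcal O$, and a real $a\in C_c^\infty(I)$ with $a(t_0)\ne0$. Let $\mathcal N$ be a small neighborhood of $(\gamma_*,b_*)$ in $C^{1,1/4}\times C^0$. We take it so small that in $\mathcal N$ the curves are simple and regular, $b$ is non-critical, and $b(\overline I)\subset\mathcal O$.

For smooth $(\gamma,b)\in\mathcal N$ we use tubular coordinates $(s,p)$, where $s$ is arc length and $p=\rho$. Let $\kappa$ be the curvature, so that $\partial_s\mathbf n=\kappa\mathbf t$. Over $I$, the quantities $a$, $k$ and $u$ become smooth functions of $s$. Define a real phase $\varphi_\e$ on $I$ by
\begin{equation}\label{phase}
\partial_s\varphi_\e=\frac k\e+\beta,\qquad\beta=\kappa k\,\frac{\langle y\sigma_1u,u\rangle}{\langle\sigma_1u,u\rangle},\qquad\varphi_\e|_{t_0}=0 .
\end{equation}

\begin{proposition}\label{prop:capture}
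If $\mathcal N$ is small enough, there are $f\in C_c^\infty(\R^2;\C^2)$ and $c>0$ with the following property. Let $(\gamma,b)\in\mathcal N$ be smooth, and let
\begin{equation}\label{pert}
\tilde V_\e=V_\e+2\e^{-1/2}a(s)\,q(p/\e)\cos\varphi_\e(s)+Z_\e ,
\end{equation}
where $Z_\e$ is Hermitian, vanishes outside $\Sigma_{2\e}$, and satisfies $|Z_\e|\le M$ for small $\e$. Then
\[
\liminf_{\e\to0}\|(\D_0+\tilde V_\e-i)^{-1}f\|_{L^2(\Sigma_{\sqrt\e})}>\frac c{1+M}.
\]
\end{proposition}

The essential point is that $f$ and $c$ do not depend on the higher derivatives of $(\gamma,b)$. In the proof, constants $C$ are uniform over $\mathcal N$, while the symbols $O$ and $o$ may depend on $(\gamma,b)$.

\begin{proof}
\emph{Step 1: the operator near $\Sigma$.}
Write $\mathbf t=(\cos\alpha,\sin\alpha)$ over $I$, and put
\[
U=\diag(e^{-i\alpha/2},e^{i\alpha/2}),\qquad J=1+p\kappa .
\]
Then $U^*(\sigma\cdot\mathbf t)U=\sigma_1$, $U^*(\sigma\cdot\mathbf n)U=-\sigma_2$ and $U^*\partial_sU=-i\kappa\sigma_3/2$. Hence
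\begin{align*}
\tilde\E_\e&:=J^{1/2}U^*(D+V_\e)UJ^{-1/2}\\
&\phantom{:}=i\sigma_2\partial_p-i\sigma_1J^{-1/2}\partial_sJ^{-1/2}+m\sigma_3+h_\e(p)(\eta+\tau\sigma_3+\lambda\sigma_1).
\end{align*}
Put $y=p/\e$. Suppose that $F(s,y)$ and $\partial_sF$ decay exponentially in $y$. For $l=1,2$ and some $c'>0$ we get
\begin{multline}\label{expand}
e^{-il\varphi_\e}\tilde\E_\e(e^{il\varphi_\e}F)=\e^{-1}L(lk,b)F\\
+\big(-i\sigma_1\partial_s+l(\beta-\kappa ky)\sigma_1+m\sigma_3\big)F+O(\e e^{-c'|y|}).
\end{multline}

\emph{Step 2: correctors.}
For each $s$, solve
\begin{align*}
L(k,b)u^{(1)}&=i\sigma_1\partial_su-(\beta-\kappa ky)\sigma_1u,&& u^{(1)}\perp u,\\
L(2k,b)u^{(2)}&=-qu,\\
L(0,b)u^{(0)}&=-qu,&& u^{(0)}=0\text{ for }y\ge1 .
\end{align*}
The first right-hand side is orthogonal to $u$. Indeed, $u$ is real, so $2\langle\sigma_1\partial_su,u\rangle=\partial_s\langle\sigma_1u,u\rangle=0$, and the other term is orthogonal to $u$ by \eqref{phase}. The second equation is solvable by (b).

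The solutions are smooth in $s$. For $|y|>1$ the equations have constant coefficients. It follows that $u^{(1)}$, $u^{(2)}$ and their $s$-derivatives decay exponentially in $y$.

For $y\le-1$ the function $u^{(0)}$ equals a constant vector $\mathsf c(b)$. This vector is not zero. Otherwise $u^{(0)}$ would have compact support, and $\int q\,u\cdot\xi=-\int L(0,b)u^{(0)}\cdot\xi=0$ would contradict (c).

\emph{Step 3: the macroscopic profile and the choice of $f$.}
Put
\[
g=a^2U\mathsf c(b),\qquad W=\Psi_{-i}\Theta_{-i}^{-1}g .
\]
Then $W$ is regular, $(D+i)W=0$ off $\Sigma$, and $W_+-RW_-=g\ne0$.

Pulled back to $L^2(\R/\mathbb Z)$, the operator $\Theta_{-i}$ is norm continuous in $(\gamma,b)\in C^{1,1/4}\times C^0$. For $R$ this is clear. For $N_{-i}$ it follows by dominated convergence in the Hilbert--Schmidt norm. For $\Pi$, write locally
\[
\frac{\gamma'(t')}{\gamma(t')-\gamma(t)}=\frac1{t'-t}+\frac{\gamma'(t')-\Delta}{(t'-t)\Delta},\qquad\Delta=\frac{\gamma(t')-\gamma(t)}{t'-t}.
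\]
This shows that the kernels for $\gamma$ and $\gamma_*$ differ by at most $C\|\gamma-\gamma_*\|_{C^{1,1/4}}|t-t'|^{-3/4}$, and the Schur test applies.

Choose $f\in C_c^\infty$ with $\langle f,W\rangle=2$ for the data $(\gamma_*,b_*)$. The pairing of $W$ with $f$ is an integral over $\Sigma$ of $i(\sigma\cdot\mathbf n)\Theta_{-i}^{-1}g$ against the smooth function $(\D_0-i)^{-1}f$. So, after shrinking $\mathcal N$,
\begin{equation}\label{uniform}
|\langle f,W\rangle|\ge1,\qquad\|W_-\|_{L^2(\Sigma)}\le C\qquad\text{throughout }\mathcal N .
\end{equation}

\emph{Step 4: the test function.}
Let $\chi(p)$ be a smooth cut-off, equal to $1$ near $p=0$ and supported where the tubular coordinates are valid. Write $\mathcal Uv=\chi J^{-1/2}Uv$, and split
\[
W=W_0+W_1,\qquad W_0=1_{p<0}\,\mathcal U(a^2\mathsf c(b)).
\]
Then $W_1$ is regular, belongs to $\dom\D_b$, and has exterior trace $W_-$. Let $W_1^\e$ be given by Lemma \ref{lem:corr}, and define $w_\e\in H^1(\R^2;\C^2)$ by
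\[
w_\e=\mathcal U\big[\e^{-1/2}e^{i\varphi_\e}a(u+\e u^{(1)})\big]+\mathcal U\big[a^2(u^{(0)}+e^{2i\varphi_\e}u^{(2)})\big]+W_1^\e .
\]
The first term is bounded in $L^2$ and concentrates on $\Sigma$. The other two converge in $L^2$ to $W_0$ and $W_1$. Hence $w_\e\rightharpoonup W$.

By \eqref{expand} and Step 2, the operator $\E_\e+i$ maps the three terms of $w_\e$ to
\begin{gather}
\e^{-1/2}\,\mathcal U\big[e^{i\varphi_\e}\big(-i(\partial_sa)\sigma_1+a(m\sigma_3+i)\big)u\big],\label{t1}\\
-\e^{-1}\,\mathcal U\big[a^2(1+e^{2i\varphi_\e})qu\big]+(D+i)W_0,\label{t2}\\
(D+i)W_1,\label{t3}
\end{gather}
respectively, up to errors which are $o(1)$ in $L^2$. The function \eqref{t1} has norm at most $C$, and its norm outside $\Sigma_{\sqrt\e}$ tends to zero. The last term of \eqref{t2} cancels \eqref{t3}.

Now apply the oscillating term of \eqref{pert} to $w_\e$. Since $2e^{i\varphi_\e}\cos\varphi_\e=1+e^{2i\varphi_\e}$, its product with $\mathcal U[\e^{-1/2}e^{i\varphi_\e}au]$ cancels the first term of \eqref{t2}. Its product with the rest of $w_\e$ is supported in $\overline{\Sigma_\e}$ and has norm at most $C+o(1)$. Here we use \eqref{layer}, \eqref{uniform}, and the fact that $u^{(0)}$ and $u^{(2)}$ are bounded uniformly for $b\in\mathcal O$. Finally, $\|Z_\e w_\e\|\le CM+o(1)$.

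Altogether, $r_\e=(\D_0+\tilde V_\e+i)w_\e$ satisfies
\[
\|r_\e\|\le C(1+M)+o(1),\qquad\|r_\e\|_{L^2(\R^2\setminus\Sigma_{\sqrt\e})}=o(1).
\]
Put $\psi_\e=(\D_0+\tilde V_\e-i)^{-1}f$. Then $\|\psi_\e\|\le\|f\|$ and $\langle f,w_\e\rangle=\langle\psi_\e,r_\e\rangle$. Letting $\e\to0$ and using \eqref{uniform}, we obtain
\[
1\le C(1+M)\liminf_{\e\to0}\|\psi_\e\|_{L^2(\Sigma_{\sqrt\e})}.\qedhere
\]
\end{proof}

\subsection{Oscillating coefficients and oscillating curves}
We realize \eqref{pert} in two ways, starting from smooth $(\gamma,b)\in\mathcal N$.

\smallskip
\noindent\textbf{(A)} Let $q=h$. Keep the curve and replace $\eta$ by $\eta+2\sqrt\e\,a\cos\varphi_\e$. The squeezed potential of the new data, at width $\e$, is \eqref{pert} with $Z_\e=0$.

\smallskip
\noindent\textbf{(B)} Let $h\in C^2$, let $b=(\eta,0,0)$ be constant, and let $q=-\eta h'$. Keep $b$ and replace $\gamma$ by $\gamma+\zeta\mathbf n$, where $\zeta=2\e^{3/2}a\cos\varphi_\e$.

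Let $\tilde\rho$ be the signed distance to the new curve. The function $p-\zeta(s)$ vanishes on that curve. For small $\e$, its gradient has length at most $1+C\e$ on $\Sigma_{5\e}$. On $\Sigma_{2\e}$ it has the same sign as $\tilde\rho$, and
\[
|\tilde\rho|\le|p-\zeta|\le(1+C\e)|\tilde\rho| .
\]
The first inequality follows by moving along the normal to $\Sigma$, and the second by moving to the nearest point of the new curve. Thus $|\tilde\rho-p+\zeta|\le C\e^2$ on $\Sigma_{2\e}$. Taylor's formula gives
\[
\big|h_\e(\tilde\rho)-h_\e(p)+\e^{-2}\zeta\,h'(p/\e)\big|\le C,
\]
and all three terms vanish outside $\Sigma_{2\e}$. So the new squeezed potential is \eqref{pert}, with $M$ uniform over $\mathcal N$.

\smallskip
Let $\Delta_\e$ denote the increment of $\eta$ in case (A), and the increment of $\gamma'$ in case (B). In both cases,
\begin{equation}\label{incr}
|\Delta_\e|\le C\sqrt\e,\qquad|\Delta_\e'|\le C/\sqrt\e
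\end{equation}
for all sufficiently small $\e$, with $C$ uniform over $\mathcal N$. In particular, the new data converge to the old ones in $C^{1,1/4}\times C^0$ as $\e\to0$.

For fixed $\e$, the resolvent $(\E_\e-i)^{-1}$ is norm continuous in $b\in C^0$ in case (A). In case (B) it is norm continuous in $\gamma$, because $h$ is Lipschitz and the signed distance depends continuously on $\gamma$ in the uniform norm.

\begin{proposition}\label{prop:hump}
Let $\omega$ satisfy \eqref{rough}. In case \textup{(A)} there are $\eta\in C^\omega$, arbitrarily close to $\eta_*$ in $C^0$, such that $\E_\e$ diverges for $b=(\eta,\tau_*,\lambda_*)$. In case \textup{(B)} there are $C^{1,\omega}$ curves, arbitrarily close to $\gamma_*$ in $C^1$, on which $\E_\e$ diverges.
\end{proposition}

\begin{proof}
By \eqref{rough} there is $c_0>0$ such that $\omega(\e)\ge c_0\sqrt\e$ for arbitrarily small $\e$. Write $X=(\gamma,b)$, where only $b$ varies in case (A) and only $\gamma$ in case (B). Let $X_1=(\gamma_*,b_*)$, and let $\mathcal B_1\subset\mathcal N$ be an arbitrarily small closed ball around it.

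Suppose that we have smooth data $X_j$ and a closed ball $\mathcal B_j$ centered at $X_j$. Apply (A) or (B) to $X_j$ with $\e=\e_j$, and call the result $X_{j+1}$. We choose $\e_j$ with $\omega(\e_j)\ge c_0\sqrt{\e_j}$, and so small that the following hold:
\begin{itemize}
\item $\e_j\le\e_{j-1}/4$ if $j>1$, the bounds \eqref{incr} hold, and $X_{j+1}\in\operatorname{int}\mathcal B_j$;
\item the $\sqrt{\e_j}$-neighborhood $O_j$ of the curve $\gamma_j$ has area less than $1/j$;
\item for the data $X_{j+1}$,
\begin{equation}\label{mass}
\|(\E_{\e_j}-i)^{-1}f\|_{L^2(O_j)}>\frac c{1+M} .
\end{equation}
\end{itemize}
The last requirement can be met by Proposition \ref{prop:capture}. By continuity, \eqref{mass} persists on a closed ball $\mathcal B_{j+1}\subset\mathcal B_j$ centered at $X_{j+1}$, of radius less than $1/j$.

The data $X=\lim X_j$ satisfy \eqref{mass} for every $j$. Since $|O_j|\to0$, the sequence $(\E_{\e_j}-i)^{-1}f$ has no convergent subsequence in $L^2$. So $\E_\e$ diverges.

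It remains to check the regularity. By \eqref{incr}, the modulus of continuity of $\sum_j\Delta_{\e_j}$ at $t$ is at most
\[
C\sum_j\min\Big(\sqrt{\e_j},\frac t{\sqrt{\e_j}}\Big)\le4C\sup_j\sqrt{\e_j}\,\min\Big(1,\frac t{\e_j}\Big)\le\frac{4C}{c_0}\,\omega(t).
\]
The first inequality uses $\e_{j+1}\le\e_j/4$. The second uses $\omega(\e_j)\min(1,t/\e_j)\le\omega(t)$, which holds because $\omega$ is concave and non-decreasing. Smooth functions belong to $C^\omega$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $b_*$ be the constant given by Lemma \ref{lem:res} (ii). Apply Proposition \ref{prop:hump} in case (A) for the first statement, and in case (B) for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Part (ii) follows from Lemma \ref{lem:res} (i) and case (B) of Proposition \ref{prop:hump}.

We prove (i). By Lemma \ref{lem:res} (i), the smooth $b_*\in\mathcal S$ that are resonant for $h$ at some point are dense in $\mathcal S$: it suffices to smooth the coefficients and add a small constant to $\eta$. Case (A) of Proposition \ref{prop:hump} now gives the statement about $C^\omega$.

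Fix such a $b_*$, and let $\mathcal N_*\subset\mathcal S$ be an open neighborhood of $b_*$ on which Proposition \ref{prop:capture} applies. The sets
\[
\big\{b\in\mathcal N_*:\ \|(\E_\e-i)^{-1}f\|_{L^2(\Sigma_{\sqrt\e})}>c\ \text{ for some }\e<1/j\big\},\qquad j\in\mathbb N,
\]
are open. They are dense in $\mathcal N_*$, by (A) and Proposition \ref{prop:capture}. On their intersection $\E_\e$ diverges, so divergence is residual in $\mathcal N_*$. Since $C(\Sigma;\R^3)$ is separable, countably many of the sets $\mathcal N_*$ cover a dense open subset of $\mathcal S$. This proves (i).
\end{proof}

\section{Final remark: open questions}\label{sec:final}

Theorem \ref{thm:main} settles the regularity question in terms of moduli of continuity, but only for non-critical couplings. We do not claim that the hypotheses of Theorem \ref{thm:sub} are optimal. In particular, curves with corners are not covered when $|\eta|\ge|\tau|$. For $|\eta|>|\tau|$ the known self-adjointness criteria already involve the angles \cite{BPZ}. We expect the threshold $1/2$ to be the same in three dimensions, but we have not proved this.

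\end{document}
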